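\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The smallest $P_n$-induced-saturated graphs]{The smallest $P_n$-induced-saturated graphs\\ have $n+\Theta(\sqrt n)$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $P_n$-induced-saturated if it has no induced path on $n$ vertices, but acquires one whenever an edge is added or deleted. Dvo\v{r}\'ak (2020) constructed such a graph on $2n-2$ vertices for every $n\ge6$. We show that the smallest one has $n+\Theta(\sqrt n)$ vertices. Moreover, for some constant $C$ and all large $n$, there is one on exactly $N$ vertices for every $N\ge n+C\sqrt n$.
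\end{abstract}

\maketitle

\section{Introduction}

Let $G,H$ be finite graphs, where $G$ has at least two vertices. We call $G$ \emph{$H$-induced-saturated}, or $H$-IS, if it has no induced copy of $H$, but changing the adjacency of any one pair of its vertices produces such a copy. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices.

Martin and Smith \cite{martin} proved that no graph is $P_4$-IS, and Axenovich and Csik\'os \cite{axenovich} asked about longer paths. R\"aty \cite{raty} found a $P_6$-IS graph, and Cho, Choi and Park \cite{cho} found $P_n$-IS graphs on $8n/3$ vertices for all $n\ge6$ divisible by three. Dvo\v{r}\'ak \cite{dvorak} then covered every $n\ge6$ with graphs on $2n-2$ vertices. The case $n=5$ was settled by Bonamy, Groenland, Johnston, Morrison and Scott (see \cite{bonamy}). Choi \cite{choi} has recently completed the corresponding picture for cycles.

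As far as we know, Dvo\v{r}\'ak's graphs are the smallest known examples for large $n$. We determine the smallest order up to a constant factor in the second-order term, and show that all orders beyond this point occur.

\begin{theorem}\label{main}
There is a constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] For all sufficiently large $n$ and every $N\ge n+C\sqrt n$, there is a $P_n$-induced-saturated graph on exactly $N$ vertices.
\item[(b)] For $n\ge6$, every $P_n$-induced-saturated graph has at least $n+\sqrt n-2$ vertices.
\end{enumerate}
\end{theorem}

In the language of \cite{behrens,martin}, part (a) says that the induced saturation number $\operatorname{indsat}(N,P_n)$ is zero throughout this range.

We define the graphs in Section 2 and prove that they are $P_n$-IS in Section 3. In Section 4 we count their vertices and prove the lower bound.

\section{Construction}

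The smallest of our graphs consist of about $\sqrt n$ paths of length about $\sqrt n$, tied together by $O(\sqrt n)$ further vertices. A longest induced path has to give up three of these paths, but may give up almost any three. We bound its length by a rank argument over $\F_2$. Representing graphs of given binary rank in a symplectic space is a known device (see Godsil and Royle \cite{godsil}), as is minimum rank over $\F_2$ (see \cite{buchanan}).

A \emph{symplectic space} is a finite-dimensional space over $\F_2$ with a nondegenerate alternating form $\ip{\cdot}{\cdot}$. We use Witt's theorem \cite{taylor}: an injective form-preserving linear map from a subspace into the space extends to an isometry. Fix a sufficiently large even constant $d$, and let $n$ be large in terms of $d$.

\begin{claim}\label{colour}
Every symplectic space of dimension $t\ge d$ has a $5$-colouring with the following property. Let $U$ be a subspace of dimension at most $4$, and assign colours to at most $200$ distinct vectors outside $U$. Then some isometry fixing $U$ pointwise maps each of them to a vector of its assigned colour.
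\end{claim}

\begin{proof}
By Witt's theorem, a vector outside $U$ has an orbit of size at least $2^{t-5}$ under the isometries fixing $U$ pointwise. So a random such isometry moves the given vectors off any given set of size less than $2^{t-5}/200$ with positive probability. We can therefore greedily find $2^{t-21}$ such isometries under which the given set has pairwise disjoint images. In a random colouring they all fail with probability at most $(1-5^{-200})^{2^{t-21}}$. There are only $2^{O(t)}$ choices of $U$, the vectors and the colours.
\end{proof}

\subsection*{Blocks}
Let $m$ be even with $\sqrt n\le m\le n/(200d)$. We first define a graph $\Gamma$ whose vertices, called \emph{blocks}, are mutually orthogonal symplectic spaces. A block has dimension $d$ unless we say otherwise. There are $m$ \emph{cells}, each consisting of the following blocks.
\begin{itemize}
\item There are $22$ \emph{roots}, labelled $K_j$ for $j\in\Z_4$ and $F_{k,\tau}$ for $k\in\Z_5\cup\{*\}$ and $\tau\in\{0,1,2\}$.
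\item There are blocks $B,B'$ and $T_k$ for $k\in\Z_5$. We join $B$ to $B'$, and $B'$ to $K_0$.
\item Each root is joined to its own \emph{targets}. The root $K_j$ has one target, of dimension $4$. The root $F_{*,\tau}$ has two targets of dimension $4d$, except that one target of $F_{*,0}$ has dimension $4d+2$. For $k\in\Z_5$, the root $F_{k,\tau}$ has one target, which is also joined to $T_k$.
\end{itemize}
The targets of the roots $K_j$ and $F_{*,\tau}$ are called \emph{pockets}. Blocks of dimension $4$ are \emph{small}, and all others are \emph{large}. The blocks of a cell other than its pockets have total dimension $44d$.

Join all $22m$ roots into a path. For each $k$, join the $m$ blocks $T_k$ into a path; these blocks and the targets joined to them form \emph{side $k$}. Finally, extend the path of roots by \emph{padding} blocks of dimensions $d$ and $d+2$, of total dimension $E$. Put $R=44dm+E$ and $\lambda=8d+4$. We choose $E$ and an integer $L$ so that
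\begin{equation}\label{n}
n=R+2+3\lambda+(m-3)(L-2).
\end{equation}
Specifically, let $L\equiv1\pmod4$ if $n$ is odd and $L\equiv2\pmod4$ if $n$ is even, and take $L$ as large as possible subject to $E\ge d^2$. Then $E$ is even, so it is a sum of terms $d$ and $d+2$. Also $E<d^2+4m$ and $100d\le L\le2m$.

\subsection*{The graph $G$}
Colour each large block as in Claim \ref{colour}. As $\Gamma$ has maximum degree $5$, each large block can give different colours to its incident edges. A large pocket gives its only edge the rarest colour. We make these choices in the same way in every cell.

A nonzero vector of a block is \emph{pure}. A vector $a+a'$ with nonzero $a\in A$ and $a'\in A'$, where $AA'$ is an edge of $\Gamma$, is \emph{mixed}, and lies \emph{on} that edge. It is \emph{proper} if each of its components in a large block has the colour that this block gives to $AA'$. It is \emph{optional} if $A'$ is a large pocket and $a$ has the right colour but $a'$ does not.

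As vertices, take all pure vectors, all proper mixed vectors, and any set of optional ones. Join $u$ to $v$ if $\ip uv=1$. The mixed vertices on the edges from a root to its targets form a \emph{family}, which we name after the root. Members of $K_j$ are \emph{combs}, and members of $F_{k,\tau}$ are \emph{links of type $\tau$}. Pure vertices of pockets are \emph{pocket vertices}.

Now modify each cell as follows. Pick $x_1,x_L\in B$ with $\ip{x_1}{x_L}=1$, and subdivide the edge $x_1x_L$ into a path $x_1x_2\dots x_L$, the \emph{interval} of the cell. The new vertices $x_2,\dots,x_{L-1}$ are \emph{inner}, and we assign them the zero vector. A \emph{gate} is a vertex other than $x_1,x_L$ that is not orthogonal to at least one of them. Add the following edges within the cell.
\begin{enumerate}
\item Join every comb of $K_j$ to all $x_t$ with $t\equiv j\pmod4$, and to all combs of the other three families.
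\item Join any two links of different types. For $k\in\Z_5$, join all of $F_{k,\tau}$ to all of $F_{k+2,\tau}$.
\item Join all links of type $0$ to all gates, all links of type $1$ to $x_2$ and $x_L$, and all links of type $2$ to $x_1$ and $x_{L-1}$.
\end{enumerate}
This completes the definition of $G$. The edges in (1)--(3) and the edges of the intervals are \emph{extra}. The ends of an extra edge never have components in a common block. The interval vertices joined to a family are its \emph{teeth}. Finally, we write $B^0$ for the orthogonal complement of $x_1,x_L$ in $B$.

\section{Proof that the construction works}

For a graph $H$, let $\mr(H)$ be the least rank of a matrix over $\F_2$ that agrees with the adjacency matrix of $H$ off the diagonal. We need three standard bounds:
\[
\mr(P_t)\ge t-1,\qquad \mr(H)\le|E(H)|,\qquad \mr(C_t)\le t-2.
\]
The first comes from a triangular submatrix and the second from the Laplacian. For the third, take the zero diagonal if $t$ is even, and put ones in three consecutive diagonal positions if $t$ is odd. The recurrence $y_{i+1}=y_{i-1}+\delta_iy_i$, where $\delta$ is the diagonal, then closes up for all initial values.

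\begin{claim}\label{free}
$G$ contains no induced copy of $P_n$.
\end{claim}

\begin{proof}
Suppose that $P$ is one. A cell has only $L+O(1)$ vertices, so $P$ does not lie within a cell.

For a block $A$, let $r(A)$ be the rank of the Gram matrix of the $A$-components of the vertices of $P$. For a cell, let $H$ be the graph of those pairs of its vertices on $P$ whose adjacency disagrees with the form. Add the adjacency matrix of $H$ to the Gram matrices of all blocks of the cell, choose the diagonal to minimise the rank, and call this rank $44d+\rho$. Summing over the cells and the padding blocks gives
\begin{equation}\label{rank}
n-1\le R+\sum_{\text{cells}}\rho,\qquad\text{where}\qquad
\rho\le\mr(H)+\sum_{A\text{ in the cell}}r(A)-44d.
\end{equation}
When bounding $\rho$, we may \emph{zero} some vertices of the cell: replace their vectors by zero and change $H$ accordingly. This does not change the matrix defining $\rho$.

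A pocket is \emph{entered} if $P$ contains one of its pure vertices. If a pocket $A$ is not entered, then $r(A)$ is even and at most the number of members of its family on $P$. A family with an extra neighbour on $P$ has at most two members on $P$.

Call a vertex \emph{lone} if it is the only member of its family on $P$. Suppose that $h$ is lone, has a component in $A$, and has no neighbour on $P$ with a component in $A$. Then the $A$-component of $h$ is orthogonal to all vertices of $P$, so $r(A)\le\dim A-2$. We say that $h$ \emph{wastes} $A$.

A cell is \emph{untouched} if $P$ contains none of its combs or links. It is \emph{terminal} if $P$ contains none of its combs, but contains one of its links and some $x_t$ with $3\le t\le L-2$. Otherwise it is \emph{lost}.

\medskip
\emph{Untouched cells.} Here the pockets contribute nothing and $H$ is an induced subgraph of $C_L$. So $\rho\le L-2$.

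\medskip
\emph{Terminal cells.} We show that again $\rho\le L-2$. Let $S$ be the maximal subpath of $P$ in the interval containing $x_t$. Some vertex of $P-S$ has a neighbour in $S$.

If this vertex is a gate $w$, say adjacent to $x_1\in S$, then $x_1,x_2,x_3\in S$. So no link of type $1$ or $2$ lies on $P$, and the cell has exactly one link $f$ on $P$, of type $0$ and adjacent to $w$. Otherwise this vertex is a link $f$ of type $1$ or $2$. Then $f$ is the only link of its type on $P$, and there is at most one other link $g$, necessarily adjacent to $f$. In both cases, attaching $S$ at both ends would create a cycle. So $P$ ends with $(g),f,(w),S$, where the bracketed vertices need not be present.

Since $P$ does not lie within the cell, any other maximal subpath of $P$ in the interval that has an edge is $x_1x_2$ or $x_{L-1}x_L$, contains a tooth of $f$, and immediately precedes $f$. For the same reason no pocket of the cell is entered, so the pockets contribute nothing.

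Let $X$ be the shortest final segment of $P$ containing all its extra edges in this cell, and let $Z$ be $X$ without its first vertex. Then $Z$ consists of interval vertices and some of $w,f,g$. Zero the vertices of $Z$. If $x_1$ and $x_L$ both lie on $P$, then one of them lies in $S$. So the edges of $H$ are now exactly those of $X$, and $\mr(H)\le|Z|$.

For each vertex of $Z$ that is not inner, take its original vector, or just its root component in the case of $f$ and $g$. These vectors are linearly independent: if $w=x_1+x_L$ and both $x_1,x_L$ were on $P$, then $w$ would have three neighbours on $P$. They are also orthogonal to all vertices of $P-Z$, unless one of $x_1,x_L$ is in $Z$ and the other is in $P-Z$. In that case we discard the former, and note that some inner vertex is missing from $P$. Either way we have at least $|Z|-(L-2)$ independent vectors orthogonal to $P-Z$. So the sum of the Gram matrices of the cell has rank at most $44d-|Z|+L-2$, and $\rho\le L-2$.

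\medskip
\emph{Lost cells.} We show that $\rho\le\lambda$. At most $88$ edges of $H$ meet a family. If there is no comb on $P$, then $H$ has at most two interval edges. If there is one, then each maximal subpath of $P$ in the interval has at most seven vertices, and contains $x_1$, $x_L$ or an end of one of those $88$ edges. Hence $\mr(H)<700$.

First suppose that every family $F_{*,\tau}$ meeting $P$ has an extra neighbour on $P$. Orient $P$ away from a vertex outside the cell. The first pure vertex of an entered large pocket is preceded by a member of one of these families. Two such predecessors would be adjacent or have a common extra neighbour, which is impossible as both are followed by pocket vertices. So at most one large pocket is entered, and $\rho\le700+(4d+2)+10+16<\lambda$.

Now suppose that $F_{*,\tau}$ meets $P$ and has no extra neighbour on $P$. Then all links on $P$ in this cell have type $\tau$, and none of their teeth lies on $P$. If $\tau=0$, there are no gates on $P$ either, and we zero $x_1,x_L$, so that $r(B)\le d-2$. In all cases $B$ and the large pockets contribute at most $d+8d$ in total, and $x_1x_L$ is not an edge of $H$.

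An edge of $H$ between two links has a lone end, as $P$ contains no $4$-cycle. A lone link on an extra edge wastes its root or its target, which pays for its at most two edges in $H$. It remains to show that the other edges of $H$ and the small pockets contribute at most $4$, after subtracting waste. A \emph{run} is a maximal subpath of $P$ consisting of interval vertices of this cell with zero vector. A run can be attached to the rest of $P$ only by combs.

If no comb is on an extra edge of $P$, there are no runs and at most one comb family meets $P$. The contribution is then at most $4$. So assume that some comb is on such an edge.

Suppose that two combs $a,a'$ of one family lie on $P$. They have a common extra neighbour $y$, and $ay,a'y$ are the only edges in question. If their pocket is not entered, the contribution is at most $2+2$. Otherwise we may assume that $P$ ends with $a',y,a$ and then $s$ pocket vertices. If the pocket components of $a,a'$ are orthogonal, then $a'$ forces the Gram matrix of the pocket components of the last $s+1$ vertices to have rank at most $2$. So $s\le2$, and the two edges and the pocket together give a path with $s+2\le4$ edges. If they are not orthogonal, then $s+2$ vectors form a path in a space of dimension $4$. So $s\le3$, and we get a triangle with a tail of $s$ edges, which contributes at most $1+s\le4$.

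Finally, suppose that all combs on $P$ are lone. There are at most two, and they are consecutive. Every run and every entered small pocket then contains an end of $P$, so there is at most one such run or pocket. It contributes at most $4$, since a run contains only one tooth of the comb to which it is attached. There are at most two further edges, one between the combs and one from a comb to $x_1$ or $x_L$. If there is no run or entered pocket, we are done. Otherwise orient $P$ towards it. These edges then point to different combs, each of which wastes its root. Thus $\rho\le\lambda$.

\medskip
If at least three cells are lost, then \eqref{rank} and \eqref{n} give $n-1\le n-2$. So at most two are lost. At most two are terminal, so at least $m-4$ are untouched. Moreover $P$ contains an inner vertex $o$ of an untouched cell, as otherwise \eqref{rank} would give $n-1\le R+4L+m$, contrary to \eqref{n}.

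Orient $P$ away from $o$. Say that $P$ \emph{visits} side $k$ if it has a non-inner vertex with all its components there. A first such vertex is preceded by a member of some $F_{k,\tau}$, which cannot belong to a terminal cell. These predecessors are pairwise nonadjacent, so by (2) each lost cell accounts for at most two sides. Hence some side $k$ is not visited. In every untouched cell we then have $r(T_k)=0$ and $\rho\le L-2-d$. So
\[
n-1\le R+m(L-2)-(m-4)d\le n-2+3L-(m-4)d,
\]
a contradiction.
\end{proof}

Next we build long cycles and paths. Let $\Delta$ be a connected subgraph of $\Gamma$ with at least one edge, in which some blocks $B$ may be replaced by $B^0$. Let $D$ be the total dimension of its blocks. A vertex is \emph{carried} by $\Delta$ if its components lie in blocks of $\Delta$, and it is pure or lies on an edge of $\Delta$. A collection of vectors \emph{forms} the graph in which two are adjacent when their product is $1$.

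\begin{claim}\label{frame}
Let $u,v$ be distinct vertices carried by $\Delta$.
\begin{enumerate}
\item[(i)] Some $D+2$ carried vertices form a cycle through the edge $uv$ if $\ip uv=1$, and otherwise form two paths, one ending in $u$ and the other in $v$.
\item[(ii)] If $\Delta$ is a tree and $u,v$ lie on disjoint edges from roots to targets, then some $D+1$ carried vertices form a path containing $u,v$ and no other vertex on these two edges.
\end{enumerate}
In each block $B$ of $\Delta$, we may require that $x_1,x_L$ are not used, except as $u$ or $v$. If $B$ has not been replaced and $u,v$ have no component in it, we may instead require that both are used.
\end{claim}

\begin{proof}
Over $\F_2$, the adjacency matrix of $C_{2t+2}$ has rank $2t$. So a symplectic space of dimension $2t$ contains $2t+2$ vectors forming a cycle (with repetitions if $t=1$). By Witt's theorem, any two vectors with product $1$ can be made consecutive on it. Deleting a vertex gives a path on $2t+1$ vectors with any prescribed nonzero end. If $t\ge4$, two distinct nonzero orthogonal vectors lie in complementary orthogonal symplectic subspaces of dimension at least $4$, and we may take such a path in each. Thus the analogue of (i) holds in a single space of dimension at least $8$.

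Our main operation is the following. Let $yz$ be an edge of a graph formed by some vectors. Let $W$ be a symplectic space orthogonal to all of them, with a cycle $c_1,\dots,c_{2t+2}$. To \emph{insert $W$ into $yz$}, replace $y$ by $y+c_1$ and $z$ by $z+c_{2t+2}$, and add $c_2,\dots,c_{2t+1}$. This subdivides $yz$ with $\dim W$ new vertices and changes nothing else.

We ignore colours at first. For a large block $A$, let $U_A$ be spanned by the $A$-components of $u,v$, together with $x_1,x_L$ if $A$ is a block $B$. We ensure that, apart from $u,v$ and any required $x_1,x_L$, every vector has $A$-component zero or outside $U_A$. Whenever we take a cycle, a path or two paths inside a large block, at most two vectors are prescribed, and the others lie outside their span. A random isometry fixing the prescribed vectors then moves the others out of $U_A$, so we always assume that this has been done.

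For (i), we start in one of four ways.

\emph{Case 1: $u,v$ have no block in common.} If $u$ is pure, take a path in its block ending in $u$. If $u=a+a'$ is mixed, take a cycle through $a$ in its block, which we may assume large. Insert the block of $a'$ into an edge at $a$ so that $a$ becomes $u$, and delete the other neighbour of $u$. Do the same for $v$.

\emph{Case 2: $u,v$ are pure in the same large block.} Use the single-space result.

\emph{Case 3: $u,v$ lie on different edges with a common block $A$.} Their $A$-components have different colours, so they are distinct. Apply the single-space result to these components. Then insert the other blocks of $u$ and $v$ into disjoint edges at these components, so that they become $u$ and $v$.

\emph{Case 4: otherwise.} Now $u,v\in A\oplus A'$ for an edge $AA'$ of $\Delta$ with $A$ large. Take a symplectic subspace $A_0$ of $A$ of dimension $8$ containing $U_A\cap A$. Define $A_0'$ in the same way if $A'$ is large, and put $A_0'=A'$ otherwise. Apply the single-space result in $A_0\oplus A_0'$. Into each edge avoiding $u,v$, insert a symplectic plane of $A$ orthogonal to $A_0$ and to the earlier planes. If $A'$ is large, repeat this on the resulting graph with planes of $A'$. There are now at most $162$ vectors, and the condition on components holds. Insert what remains of $A$ and of $A'$ into two disjoint edges avoiding $u,v$.

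For (ii), let $A_0,\dots,A_s$ be the path in $\Delta$ whose first and last edges are those of $u$ and $v$; note that $s\ge3$. In each $A_i$ take a path on $\dim A_i+1$ vectors from some $a_i$ to some $b_i$, with $b_0+a_1=u$ and $b_{s-1}+a_s=v$. Glue these paths by replacing each pair $b_{i-1},a_i$ by its sum.

In both parts, every large block used so far contains a path on at least $d/2$ pure vectors. Add the remaining blocks of $\Delta$ one at a time. Each is inserted into an edge between two pure vectors, other than $u,v$, of a neighbouring block already used. A small block has at most one neighbour, and is used before that neighbour only in Case 1, where it has such an edge. If $x_1,x_L$ are required, choose the cycle in $B$ so that they are consecutive and remain pure.

The graph formed has the required shape and order. It has no twins or isolated vertices, so its vectors are distinct and nonzero. In each large block $A$, at most $200$ mixed vectors other than $u,v$ have a component. These components lie outside $U_A$, and they are distinct for vectors on different edges. By Claim \ref{colour}, isometries of the large blocks fixing the spaces $U_A$ pointwise make all these mixed vectors proper. They also preserve $B^0$, so we are done.
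\end{proof}

A \emph{choice} in a cell consists of a type $\tau$, a pair $\{k,k+1\}\subset\Z_5$ and some $j\in\Z_4$. Its \emph{chosen} families are $F_{*,\tau}$, $F_{k,\tau}$, $F_{k+1,\tau}$ and $K_j$. No extra edge joins two of them. A \emph{plan} consists of three cells, with choices whose pairs cover $\Z_5$.

Given a plan, obtain $\Delta$ from $\Gamma$ by deleting the edges and pockets of all unchosen families, and replacing $B$ by $B^0$ in the cells of the plan with type $0$. Then $\Delta$ is connected and $D=R+3\lambda$. A vertex is \emph{active} if it is carried by $\Delta$, has no extra edge to a chosen family, and has no component in the block $B$ of a cell outside the plan.

Apply Claim \ref{frame}(i) to two active vertices, avoiding $x_1,x_L$ in the cells of the plan and using both in all other cells. In those other cells, replace the edge $x_1x_L$ by the interval. By \eqref{n} we get an induced cycle, or an induced union of two paths, on $n$ vertices. This proves the following.

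\begin{enumerate}
\item[(A)] Changing the adjacency of two active vertices creates an induced $P_n$.
\item[(B)] Every active vertex $u$ lies on an induced $C_n$ that consists of the intervals of the cells outside the plan, $u$, and further carried vertices that lie in no interval.
\end{enumerate}

To be active, a member of a family, or a pure vertex of one of its pockets, \emph{requires} that this family is chosen. A non-interval vertex with a component in $B$ \emph{requires} that its cell is in the plan, with a nonzero type if the vertex is a gate. Other non-interval vertices are always active. We say that an interval vertex \emph{requires} that its cell is in the plan and that it is not a tooth of a chosen family.

\begin{enumerate}
\item[(C)] Suppose that $u,v$ are not joined by an extra edge, are not pocket vertices, and are not both interval vertices. Then some plan meets the requirements of both.
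\end{enumerate}

Indeed, requirements in one cell are compatible by (1)--(3); for a gate and an interval vertex, use that types $1$ and $2$ have no tooth in common. For two different cells, each vertex asks at most that the pair of its cell contains a given element. So we can use two different pairs, and any two different pairs extend by a third to a cover of $\Z_5$.

By (B), every vertex of $G$ lies on an induced $C_n$, and so does every interval. We need one more path.

\begin{enumerate}
\item[(D)] Every comb $a$ is an end of an induced $P_{n-5}$ whose other vertices neither lie in nor have a neighbour in the interval of the cell of $a$.
\end{enumerate}

To see this, take a plan that chooses the family of $a$ and has type $0$ in its cell. Remove the pocket of $a$ from $\Delta$. As in (B), we get an induced $C_{n-4}$ through the root component of $a$. Replace this vertex by $a$ and delete one of its neighbours.

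\begin{claim}\label{delete}
Deleting any edge of $G$ creates an induced copy of $P_n$.
\end{claim}

\begin{proof}
The ends of an edge that is not extra are both active in some plan. This follows from (C), or by choosing the relevant family if one end is a pocket vertex. So (A) applies. An interval edge lies on an induced $C_n$. Four kinds of edges remain. Whenever we use Claim \ref{frame}(ii) below, we avoid $x_1,x_L$ in the cells whose families are involved, and include the whole interval of every other cell.

\emph{A comb $a$ and a tooth $x_t$.} By symmetry, assume that $t+4\le L$. Extend the path in (D) by $x_{t+4},x_{t+3},\dots,x_t$.

\emph{Two combs $u,v$.} Take a plan choosing the family of $u$, take a spanning tree of its graph $\Delta$, and attach the pocket of $v$. Claim \ref{frame}(ii) gives $n+3$ vertices that induce a path once $uv$ is deleted.

\emph{Links $u\in F_{k,\tau}$ and $v\in F_{k+2,\tau}$.} Pick a second cell. Delete from $\Gamma$ all pockets, the blocks $B,B'$ of these two cells, and the edges of all families except five. Keep those of $F_{k,\tau},F_{k+1,\tau},F_{k+2,\tau}$ in the first cell, and those of $F_{k+3,0},F_{k+4,0}$ in the second. This leaves a tree. By Claim \ref{frame}(ii), deleting $uv$ creates an induced path on
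\[
R-4d+1+(m-2)(L-2)=n+L-3-4d-3\lambda\ge n
\]
vertices.

\emph{A link $u$ and a tooth, a gate, or a link of another type.} Call the second vertex $v$. We define a link $g$ and an induced path $S$ starting at a neighbour of $g$.
\begin{itemize}
\item If $v$ is a link, we may assume that its type is $1$ or $2$. Put $g=v$, and let $S=x_2\dots x_{L-2}$ for type $1$ and $S=x_{L-1}\dots x_3$ for type $2$.
\item Otherwise let $g$ be a link of the same type as $u$, from a different family not joined to that of $u$. If $v$ is a tooth, let $S$ run along the interval from $v$ towards the other tooth, stopping just before it. If $v$ is a gate, say adjacent to $x_1$, let $S=vx_1\dots x_{L-1}$.
\end{itemize}
In each case $|S|\ge L-3$, and $S$ has components only in $B$ and $B'$. Once $uv$ is deleted, $g$ and $S$ induce a path on which $u$ has no neighbour.

If the target of $u$ is a pocket, take a plan on three other cells. If it lies in side $k$, make choices in only two other cells, with pairs covering $\Z_5\setminus\{k\}$. Form $\Delta$ from these choices as before. Remove the blocks $B,B'$ of the cell of $u$, and the target of $g$ if present. Add the edge of $u$, with its target. Take a spanning tree containing this edge, and attach the target of $g$ as a leaf along the edge of $g$.

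Apply Claim \ref{frame}(ii) to $u$ and $g$. The pure vertices of the target of $g$ form a final segment of the path, following $g$, and their number is at most the dimension of that target. Replace them by $S$. The result is an induced path of $G-uv$. Its order is at least
\[
(R+3\lambda-3d+4d+1)+(m-4)(L-2)+(L-3)=n+d-2
\]
if the target of $u$ is a pocket, and otherwise at least
\[
(R+2\lambda-3d+1)+(m-3)(L-2)+(L-3)=n+L-4-3d-\lambda.
\]
Both numbers are at least $n$.
\end{proof}

\begin{claim}\label{add}
Adding any edge of $G^c$ to $G$ creates an induced copy of $P_n$.
\end{claim}

\begin{proof}
Let $uv$ be the new edge. It is enough to find an induced $C_n$ through $u$ that contains neither $v$ nor a neighbour of $v$, since we can then remove a neighbour of $u$ and append $v$.

First let $v$ be a pocket vertex. If $u$ lies in an interval, take a plan avoiding the cells of $u$ and $v$. Otherwise take a plan in which $u$ is active. If $v$ is active, then so is $u$, and (A) applies. If not, its family is unchosen, and (B) gives the required cycle. So assume that neither $u$ nor $v$ is a pocket vertex.

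Next suppose that $u$ lies in no interval, and take the plan from (C). If $v$ is active, use (A). Otherwise $v$ is an inner vertex, or an end of an interval in a cell of type $0$. It is not a tooth of a chosen family, so the cycle through $u$ in (B) works.

If $u,v$ lie in different intervals, take a plan that avoids the cell of $u$, has type $0$ in the cell of $v$, and meets the requirement of $v$. Again (B) gives the cycle.

Finally, let $u=x_s$ and $v=x_t$ lie in the same interval, with $t\ge s+2$. By (D), it suffices to find an induced path on five vertices of the interval in $G+uv$ whose first index differs modulo $4$ from the other four. We may reflect the interval when needed.
\begin{itemize}
\item If $t-s\le4$, assume that $t+3\le L$ and take $x_{t+3},x_{t+2},x_{t+1},x_t,x_s$.
\item If $t-s\ge5$ and $t-s\not\equiv3\pmod4$, take $x_{s+3},x_{s+2},x_{s+1},x_s,x_t$.
\item If $t-s\ge5$ and $t-s\equiv3\pmod4$, then $(s,t)\ne(1,L)$ because $4\nmid L$. Assume that $t<L$ and take $x_{s+2},x_{s+1},x_s,x_t,x_{t+1}$.\qedhere
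\end{itemize}
\end{proof}

Thus $G$ is $P_n$-IS for every permitted $m$ and every set of optional vertices.

\section{The number of vertices}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $N_m$ be the order of $G$ when no optional vertices are used. Up to a bounded total error, each cell accounts for $L-2$ inner vertices and a fixed number of others. There are at most $m$ padding blocks, each accounting for at most $2^{2d+5}$ vertices. By \eqref{n} and the bounds on $E$ and $L$, there is a constant $c$ with
\[
|N_m-n-cm|\le2^{3d}m .
\]
Each cell has at least $2^{4d-1}$ optional vectors. So every order from $N_m$ to $N_m+2^{4d-1}m$ occurs, and for large $n$ we have $N_{m+2}\le N_m+2^{4d-1}m$. The least permitted $m$ gives $N_m\le n+C\sqrt n$ for a constant $C$, and the greatest gives $N_m+2^{4d-1}m\ge3n$. Hence every order between $n+C\sqrt n$ and $3n$ occurs.

Every larger integer is a sum of such orders, and we take disjoint unions, as Cho, Choi and Park \cite{cho} did for their graphs. Each vertex lies on an induced $C_n$, so it is an end of an induced $P_{n-1}$. An edge between two of the copies therefore creates an induced $P_n$.
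\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $G$ now be any $P_n$-IS graph, with $n+k$ vertices. The path created by deleting an edge contains both of its ends, so every vertex has degree at most $k+3$.

No vertex $x$ has exactly two neighbours $y,z$ with $y,z$ nonadjacent. Otherwise the path created by adding $yz$ would use this edge and avoid $x$. Replacing $yz$ by $yxz$ would then give an induced $P_{n+1}$ in $G$.

Now change the adjacency of any pair $uv$, and let $P$ be the resulting induced $P_n$. Exclude the ends of $P$, the vertices $u,v$, and their common neighbour on $P$ if there is one. By the previous paragraph, each remaining vertex of $P$ has a neighbour among the $k$ vertices outside $P$. Hence $k(k+3)\ge n-5$. For $n\ge6$ this gives $k\ge1$, and so $(k+2)^2\ge n$.
\end{proof}

Our constant $C$ is enormous, and we have not tried to reduce it. Writing $f(n)$ for the smallest order of a $P_n$-IS graph, we do not know whether $(f(n)-n)/\sqrt n$ tends to a limit.

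\begin{thebibliography}{99}

\bibitem{axenovich}
Maria Axenovich, M\'onika Csik\'os.
\textit{Induced saturation of graphs}.
Discrete Mathematics \textbf{342}(4) (2019), 1195--1212.

\bibitem{behrens}
Sarah Behrens, Catherine Erbes, Michael Santana, Derrek Yager, Elyse Yeager.
\textit{Graphs with induced-saturation number zero}.
Electronic Journal of Combinatorics \textbf{23}(1) (2016), P1.54.

\bibitem{bonamy}
Marthe Bonamy, Carla Groenland, Tom Johnston, Natasha Morrison, Alex Scott.
\textit{Infinite induced-saturated graphs}.
Canadian Journal of Mathematics (2026), arXiv:2506.08810.

\bibitem{buchanan}
Calum Buchanan, Christopher Purcell, Puck Rombach.
\textit{Subgraph complementation and minimum rank}.
Electronic Journal of Combinatorics \textbf{29}(1) (2022), P1.38.

\bibitem{cho}
Eun-Kyung Cho, Ilkyoo Choi, Boram Park.
\textit{On induced saturation for paths}.
arXiv:1907.05546 (2019).

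\bibitem{choi}
Ilkyoo Choi.
\textit{Induced-saturated graphs exist for even cycles}.
arXiv:2608.24202 (2026).

\bibitem{dvorak}
Vojt\v{e}ch Dvo\v{r}\'ak.
\textit{$P_n$-induced-saturated graphs exist for all $n\ge6$}.
Electronic Journal of Combinatorics \textbf{27}(4) (2020), P4.43.

\bibitem{godsil}
Chris Godsil, Gordon Royle.
\textit{Chromatic number and the 2-rank of a graph}.
Journal of Combinatorial Theory, Series B \textbf{81}(1) (2001), 142--149.

\bibitem{martin}
Ryan R. Martin, Jason J. Smith.
\textit{Induced saturation number}.
Discrete Mathematics \textbf{312}(21) (2012), 3096--3106.

\bibitem{raty}
Eero R\"aty.
\textit{Induced saturation of $P_6$}.
Discrete Mathematics \textbf{343}(1) (2020), 111641.

\bibitem{taylor}
Donald E. Taylor.
\textit{The Geometry of the Classical Groups}.
Heldermann, Berlin, 1992.

\end{thebibliography}
\end{document}
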